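\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\\}

\title{A Short Proof of the Linear-time Bound for\\
Integral Multiterminal Flows in Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of packing as many paths as possible between distinct
terminals of a tree with integer edge capacities. Xiao and Nagamochi showed that
a maximum packing, together with a cut-system certifying its optimality, can be
computed in $O(n)$ time on a tree with $n$ vertices. We give a short,
self-contained proof of their theorem. One upward pass assigns numerical labels
to the vertices, and one downward pass gives the flow on every edge by a single
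explicit formula. Feasibility and optimality then follow by comparing the numbers
at a vertex with those at its children. No flow is ever rerouted or corrected,
and the argument applies directly to trees with arbitrary degrees and with
terminals in arbitrary positions.
\end{abstract}

\section{Introduction}

By the theorem of Ford and Fulkerson~\cite{FF}, a maximum flow between two
terminals is certified by a cut, and it can be chosen integral when the
capacities are integers. In the \emph{multiterminal flow problem} there are any
number of terminals, and flow may be sent between any two of them. Integrality
now becomes a real restriction. Three terminals attached to a common center by
unit edges can exchange $3/2$ units of fractional flow, but only one unit of
integral flow. The obstruction is parity, and Mader~\cite{Mader} showed that cuts
with a parity correction always certify the integral optimum.

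For trees, Costa and Billionnet~\cite{CB} solved the integral problem in $O(n^2)$
time. Xiao and Nagamochi~\cite{XN} (see also their earlier report~\cite{XNreport})
found both an optimal flow and a certificate in $O(n)$ time, and we know of no
simpler proof of this result in the literature. The proof in~\cite{XN} first
reduces to trees with inner degree three. It then determines, for every rooted
subtree, all the values that a ``blocking flow'' can take on its top edge. This
requires a second inductive statement, about every path decomposition of every
blocking flow, and several rerouting arguments. The flow is assembled with
corrections along ``dominating paths'', which are accumulated so that the running
time stays linear.

In this paper, we prove the same theorem without any of these steps. Two
ingredients are taken from~\cite{XN}. Our labels $a_v$ and $b_v$ are essentially
the ends of the intervals computed there, except that we let $a_v$ become
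negative, which removes the case distinctions from the recurrence. Our terminal
sets are the reachability sets of~\cite{XN} in another form. The new ingredient
is formula~\eqref{eq:f}, which gives the final flow outright. Since only this one
function has to be examined, the proof reduces to a few local inequalities and
one parity induction. No outside result is used.

The paper is arranged as follows. Section~\ref{sec:pre} defines flows and
cut-systems and gives a test for optimality. Section~\ref{sec:tree} defines the
labels and the function $f$. Section~\ref{sec:basic} shows that $f$ is a feasible
flow, and Section~\ref{sec:main} constructs a matching cut-system.
Section~\ref{sec:alg} states the algorithm and derives the theorem, and
Section~\ref{sec:end} closes with some remarks.

\section{Preliminaries}\label{sec:pre}

This section fixes the terminology, which follows~\cite{XN}, and recalls the easy
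half of the min-max relation. We write $\Z^+$ for the nonnegative integers, and
$x\equiv y$ when $x-y$ is even.

\head{Graphs and Instances}
An instance $(G,T,c)$ is an undirected graph $G=(V,E)$ on $n$ vertices with a set
$T\subseteq V$ of \emph{terminals} and capacities $c:E\to\Z^+$. For
$X\subseteq V$, let $E(X)$ be the set of edges with exactly one end in $X$. For a
function $h$ on $E$, put $h(X)=\sum_{e\in E(X)}h(e)$. Arithmetic operations and
comparisons take unit time.

\head{Flows}
A function $f:E\to\Z^+$ is an \emph{integral multiflow}, or simply a \emph{flow},
if there is a multiset of paths, each joining two distinct terminals, such that
every edge $e$ lies on exactly $f(e)$ of them. By cutting the paths, we may
assume that none has a terminal in its interior. Their number is then the
\emph{value} $\alpha(f)=\frac12\sum_{t\in T}f(\{t\})$. The flow is
\emph{feasible} if $f\le c$, and \emph{maximum} if it has the largest value among
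feasible flows. We call $s(e)=c(e)-f(e)$ the \emph{slack} of $e$, and call $e$
\emph{saturated} if $s(e)=0$.

\head{Cut-Systems}
A \emph{cut-system} is a family $\X=\{X_t\mid t\in T\}$ of disjoint vertex sets,
called \emph{terminal sets}, where $X_t$ induces a connected subgraph and
$X_t\cap T=\{t\}$. The vertex sets of the components of $G-\bigcup_t X_t$ are the
\emph{outer sets}. An outer set $W$ is \emph{odd} if $c(W)$ is odd. Let
$\gamma(\X)=\sum_{t}c(X_t)$, and let $\kappa(\X)$ be the number of odd outer sets.

\begin{lemma}\label{lem:dual}
Every feasible flow $f$ and every cut-system $\X$ satisfy
$2\alpha(f)\le\gamma(\X)-\kappa(\X)$. Equality holds if
\begin{enumerate}
\item[\rm(a)] $f(X_t)=f(\{t\})$ for every $t\in T$,
\item[\rm(b)] every edge between two terminal sets is saturated, and
\item[\rm(c)] $s(W)\le 1$ for every outer set $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path starting at $t$ must leave $X_t$, so $f(X_t)\ge f(\{t\})$. An edge leaving
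an outer set enters a terminal set, so $\sum_t s(X_t)$ equals $\sum_W s(W)$ plus
twice the total slack of the edges between terminal sets. No path ends in an
outer set $W$, so $f(W)$ is even and $s(W)\equiv c(W)$. Hence
\[
\gamma(\X)=\sum_t f(X_t)+\sum_t s(X_t)\ \ge\ 2\alpha(f)+\sum_W s(W)
\ \ge\ 2\alpha(f)+\kappa(\X).
\]
Conditions (a) and (b) give equality in the first inequality, and (c) gives
equality in the second.
\end{proof}

Mader's theorem~\cite{Mader} says that the bound is attained in every graph with
positive integer capacities. Iwata and Yokoi~\cite{IY} gave an augmenting-path
proof of it, as well as a strongly polynomial algorithm for general graphs. For
trees, the equality will come out of our construction.

\section{Tree Instances}\label{sec:tree}

This section gives a local condition for a function on a tree to be a flow, and
defines the function that our algorithm returns.

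From now on $G$ is a tree and $T\ne\emptyset$; the case $T=\emptyset$ is trivial.
As in~\cite{XN}, we take $c(e)\ge1$ for all $e$. An edge of capacity zero is
regarded as absent, and the resulting trees are treated separately, since
$\alpha$, $\gamma$ and $\kappa$ add up over them.\footnote{The min-max relation
itself requires this convention. Take two stars, each with three terminal leaves
and unit edges, and join their centers by an edge of capacity zero. The maximum
flow value is $2$. If that edge were allowed to connect an outer set, every
cut-system would have $\gamma-\kappa\ge6$.}

\head{Balanced Functions}
A function $f:E\to\Z^+$ is \emph{balanced at} a vertex $v$ if $f(\{v\})$ is even
and $2f(e)\le f(\{v\})$ for every edge $e$ at $v$. An edge $e$ at $v$ is
\emph{tight at} $v$ if $2f(e)=f(\{v\})$, that is, if it carries as much as all
other edges at $v$ together. If some edge is tight at $v$, then $f$ is balanced
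at $v$. A description of tree flows by local balancedness appears
in~\cite{XNreport}, and the pairing used in the next proof is standard.

\begin{lemma}\label{lem:bal}
A function $f:E\to\Z^+$ that is balanced at every non-terminal is a flow.
\end{lemma}

\begin{proof}
Replace each edge $e$ by $f(e)$ copies. At each non-terminal, list the $2k$
incident copies so that copies of the same edge are consecutive, and pair the
$i$th with the $(i+k)$th for $i=1,\dots,k$. No edge has more than $k$ copies in
the list, so paired copies come from different edges. Following the pairs
therefore splits all copies into walks that never turn back along the edge just
used. In a tree such a walk repeats no vertex, and it can end only at terminals.
\end{proof}

\head{Rooted Tree}
Root $G$ at a terminal $r$. For $v\ne r$, let $e_v$ be the edge from $v$ to its
parent, and write $c_v=c(e_v)$ and $f_v=f(e_v)$. If $Y\subseteq V$ induces a
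subtree with top vertex $v\ne r$, then $e_v$ is the \emph{parent-edge} of $Y$. A
subtree containing $r$ has no parent-edge. All other edges of $E(Y)$ lead
downward from $Y$ and are its \emph{child-edges}.

\head{Labels and Flow Values}
We label the vertices $v\ne r$ from the leaves upward. For a terminal $v$, put
$A_v=B_v=\infty$. For a non-terminal $v$, put
\begin{equation}\label{eq:AB}
B_v=\sum_{w}b_w,\qquad A_v=\max_{w}\,(a_w+b_w)-B_v,
\end{equation}
where $w$ ranges over the children of $v$; if there are none, put $A_v=B_v=0$.
In all cases, put
\begin{equation}\label{eq:ab}
a_v=\min\{A_v,c_v\},\qquad
b_v=\text{the largest integer $x\le\min\{B_v,c_v\}$ with $x\equiv a_v$}.
\end{equation}
We then define $f$ from the root downward. For a vertex $w$ with parent $v$, put
\begin{equation}\label{eq:f}
f_w=\begin{cases}
b_w & \text{if $v\in T$,}\\
\min\{\,b_w,\ f_v+B_v-b_w\,\} & \text{if $v\notin T$.}
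\end{cases}
\end{equation}
Informally, each child $w$ offers $b_w$ units to its parent $v$, and the offer is
accepted as far as the other edges at $v$ can carry it away.

\section{Basic Properties of the Flow}\label{sec:basic}

This section shows that the function $f$ in~\eqref{eq:f} is a feasible flow. We
begin with the labels.

\begin{lemma}\label{lem:label}
Let $v\ne r$.
\begin{enumerate}
\item[\rm(i)] If $v\notin T$, then $A_v\equiv B_v$.
\item[\rm(ii)] $b_v\ge a_v$ and $b_v\ge0$.
\item[\rm(iii)] $b_v=B_v$ or $b_v\ge c_v-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction from the leaves. A terminal has $a_v=b_v=c_v$, so let
$v\notin T$. For each child $w$, the number $a_w+b_w$ is even and at most
$2b_w\le2B_v$. Hence $A_v\equiv B_v$ and $A_v\le B_v$, which also holds if $v$
has no child. Thus $a_v\le\min\{B_v,c_v\}$, and so $a_v\le b_v$. If $B_v\le c_v$,
then $a_v=A_v\equiv B_v$, and so $b_v=B_v\ge0$. Otherwise $b_v\ge c_v-1\ge0$.
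\end{proof}

Since $B_v-b_w\ge0$ in~\eqref{eq:f}, induction from the root now gives
\begin{equation}\label{eq:range}
0\le f_v\le b_v\le\min\{B_v,c_v\}\qquad\text{for all $v\ne r$.}
\end{equation}
Call a vertex $w\ne r$ \emph{reduced} if $f_w<b_w$, and \emph{short} if
$f_w<a_w$. The root is neither. Every short vertex is reduced, and no child of a
terminal is reduced. For a child $w$ of a non-terminal $v$, formula~\eqref{eq:f}
and $a_w\le b_w$ give
\begin{equation}\label{eq:test}
w\text{ is reduced}\iff f_v+B_v<2b_w,\qquad
w\text{ is short}\iff f_v+B_v<a_w+b_w.
\end{equation}

\begin{lemma}\label{lem:local}
Let $v$ be a non-terminal.
\begin{enumerate}
\item[\rm(i)] If a child $w$ of $v$ is reduced, then no other child is reduced,
and $e_w$ is tight at $v$.
\item[\rm(ii)] $v$ has a short child if and only if $f_v<A_v$.
\item[\rm(iii)] If $v$ has no short child, then $f_v\equiv B_v$.
\item[\rm(iv)] $f$ is balanced at $v$.
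\end{enumerate}
\end{lemma}

\begin{proof}
(i) By~\eqref{eq:test}, a reduced child has $b_w>B_v/2$, so there is at most one.
All other children $z$ have $f_z=b_z$, and hence
$f_w=f_v+B_v-b_w=f_v+\sum_{z\ne w}f_z$.

\smallskip\noindent
(ii) This follows from~\eqref{eq:AB} and~\eqref{eq:test}. If $v$ has no child,
both statements are false.

\smallskip\noindent
(iii) We use induction from the root. By (ii), $A_v\le f_v\le c_v$, so $a_v=A_v$.
Hence $v$ is not short, and $b_v\equiv A_v\equiv B_v$. If $f_v=b_v$, we are done.
Otherwise the parent $u$ of $v$ is a non-terminal, and $v$ is its only reduced
child by (i). Thus $u$ has no short child, and $f_u\equiv B_u$ by induction.
Therefore $f_v=f_u+B_u-b_v\equiv b_v\equiv B_v$.

\smallskip\noindent
(iv) If $v$ has a reduced child, apply (i). Otherwise $f(\{v\})=f_v+B_v$. This
number is even by (iii), at least $2f_v$ by~\eqref{eq:range}, and at least
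$2b_w=2f_w$ for every child $w$ by~\eqref{eq:test}.
\end{proof}

By Lemma~\ref{lem:bal}, Lemma~\ref{lem:local}(iv) and~\eqref{eq:range}, the
function $f$ is a feasible flow.

\section{Main Lemma}\label{sec:main}

This section constructs the cut-system. Call an edge $e_w$ \emph{open} if $w$ is
short or $s(e_w)\ge2$. For $t\in T$, let $X_t$ be the set of vertices joined to
$t$ by a path of open edges, including $t$ itself.

\begin{lemma}\label{lem:main}
Let $t\in T$.
\begin{enumerate}
\item[\rm(i)] The parent-edge of $X_t$, if there is one, is saturated, and every
child-edge of $X_t$ has slack at most $1$.
\item[\rm(ii)] $X_t\cap T=\{t\}$ and $f(X_t)=f(\{t\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start at $v_0=t$, and move from $v_i$ to its parent $v_{i+1}$ as long as $v_i$ is
short. This gives a path $Q=\{v_0,\dots,v_p\}\subseteq X_t$, with $p\ge0$, whose
top vertex $v_p$ is not short. Each $v_i$ with $i\ge1$ has the reduced child
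$v_{i-1}$. So it is a non-terminal, and $e_{v_{i-1}}$ is tight at $v_i$ by
Lemma~\ref{lem:local}(i).

\smallskip\noindent
(i) No edge leaving $X_t$ is open, so each has slack at most $1$. If $t=r$, there
is no parent-edge. Otherwise $v=v_p$ is not the root, and $f_v<A_v$: for $p=0$
because $A_t=\infty$, and for $p\ge1$ by Lemma~\ref{lem:local}(ii). As $v$ is not
short, we also have $f_v\ge\min\{A_v,c_v\}$. Hence $f_v=c_v$. So $e_v$ is
saturated and not open, and it is the parent-edge of $X_t$.

\smallskip\noindent
(ii) As $v_p$ is the top vertex of $X_t$, every $w\in X_t-Q$ has its parent in
$X_t$, and $e_w$ is open. We show by induction on depth that each such $w$ is a
non-terminal with no reduced child, and that $e_w$ is tight at $w$.

The parent of $w$ is either the terminal $t$, or some $v_i$ with $i\ge1$, whose
only reduced child is $v_{i-1}$, or a vertex of $X_t-Q$. In each case $w$ is not
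reduced, and hence not short. Since $e_w$ is open, $b_w=f_w\le c_w-2$.
Lemma~\ref{lem:label}(iii) now gives $f_w=b_w=B_w$. In particular $B_w$ is
finite, so $w\notin T$. Every child $z$ of $w$ has $2b_z\le2B_w=f_w+B_w$, so it
is not reduced by~\eqref{eq:test}. Thus $\sum_z f_z=B_w=f_w$, and $e_w$ is tight
at $w$. This completes the induction.

We have shown that every $v\in X_t-\{t\}$ is a non-terminal, and that the first
edge $e$ on the path from $v$ to $t$ is tight at $v$. Grow a set $Y$ from $\{t\}$
to $X_t$ by adding vertices in order of distance from $t$. Adding $v$ changes
$f(Y)$ by $f(\{v\})-2f(e)=0$. Hence $f(X_t)=f(\{t\})$.
\end{proof}

\section{Algorithm Description}\label{sec:alg}

This section collects the construction into an algorithm and derives the theorem.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textbf{Algorithm} \textsc{TreeFlow}\\
\textbf{Input:} A tree instance $(G,T,c)$ with a root $r\in T$.\\
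\textbf{Output:} A maximum flow $f$ and a cut-system $\X$ certifying it.
\begin{enumerate}
\item Visiting children before parents, compute $A_v,B_v,a_v,b_v$ for all
$v\ne r$ by \eqref{eq:AB} and~\eqref{eq:ab}, with $A_v=B_v=\infty$ at terminals.
\item Visiting parents before children, compute $f$ by~\eqref{eq:f}.
\item Find the components of the forest of open edges. Return $f$ and the family
$\X=\{X_t\mid t\in T\}$ of the components that contain a terminal.
\end{enumerate}
\end{minipage}}
\end{center}

Table~\ref{tab:ex} shows a run with $T=\{r,t_1,\dots,t_4\}$. Only $t_1$ is short,
and the open edges are $e_{t_1}$ and $e_y$. Hence $X_{t_1}=\{t_1,x,y\}$, the
other terminal sets are singletons, and $\{z\}$ is an odd outer set. We get
$2\alpha(f)=12$ and $\gamma(\X)-\kappa(\X)=13-1$.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccccc}
$v$ & $x$ & $t_1$ & $y$ & $t_2$ & $z$ & $t_3$ & $t_4$\\ \hline
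parent & $r$ & $x$ & $x$ & $y$ & $y$ & $z$ & $z$\\
$c_v$ & $2$ & $9$ & $7$ & $1$ & $3$ & $2$ & $2$\\ \hline
$A_v$ & $6$ & $\infty$ & $-1$ & $\infty$ & $0$ & $\infty$ & $\infty$\\
$B_v$ & $12$ & $\infty$ & $3$ & $\infty$ & $4$ & $\infty$ & $\infty$\\
$a_v$ & $2$ & $9$ & $-1$ & $1$ & $0$ & $2$ & $2$\\
$b_v$ & $2$ & $9$ & $3$ & $1$ & $2$ & $2$ & $2$\\ \hline
$f_v$ & $2$ & $5$ & $3$ & $1$ & $2$ & $2$ & $2$
\end{tabular}
\caption{An instance, its labels, and the resulting flow.}\label{tab:ex}
\end{table}

\begin{theorem}[Xiao and Nagamochi~\cite{XN}]\label{th:main}
For every tree instance $(G,T,c)$ with $n$ vertices, one can compute in $O(n)$
time and space a feasible integral multiflow $f$ and a cut-system $\X$ such that
$\alpha(f)=(\gamma(\X)-\kappa(\X))/2$. In particular, $f$ is a maximum integral
multiflow.
\end{theorem}

\begin{proof}
Each step of \textsc{TreeFlow} is one traversal of the tree, with constant work
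and storage per vertex and edge. The function $f$ is a feasible flow by
Section~\ref{sec:basic}. By Lemma~\ref{lem:main}(ii), the sets $X_t$ are distinct
components of the forest of open edges, each with one terminal. So they form a
cut-system, and condition (a) of Lemma~\ref{lem:dual} holds.

The other two conditions follow from Lemma~\ref{lem:main}(i). An edge between two
terminal sets is the parent-edge of the lower one, so it is saturated. This
is (b). The child-edges of an outer set are parent-edges of terminal sets, so
they are saturated. Its parent-edge is a child-edge of a terminal set, so it has
slack at most $1$. This is (c). Lemma~\ref{lem:dual} gives the equality and shows
that no feasible flow has a larger value.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

We have obtained a maximum integral flow in a tree from the three formulas
\eqref{eq:AB}--\eqref{eq:f}, and its certificate from the components of one
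subforest. The argument also proves Mader's formula for trees.

The fractional problem with integer capacities is solved by running the algorithm
on the capacities $2c$. No outer set is then odd, so $f/2$ attains the bound
$\frac12\sum_t c(X_t)$, which holds for fractional flows as well. It is natural
to ask whether an explicit formula like~\eqref{eq:f} exists for graphs close to
trees, such as cacti.

\end{document}
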